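# The decidability boundary for semigroup intersection and membership in linear algebraic groups

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the linear algebraic groups in which three classical problems on semigroups of matrices with algebraic entries are decidable. Markov's problem, *Intersection Emptiness*, is decidable exactly when the identity component of the group is nilpotent of class at most two. *Orbit Intersection* and the *Membership Problem* are decidable exactly when the identity component is commutative.

We also answer the question whether Membership stays decidable in the Heisenberg groups $\mathrm H_n(K)$ when $\mathbb Q$ is replaced by a number field $K$. For every $K$ of degree at least four, $\mathrm H_4(K)$ contains a fixed finitely generated semigroup with undecidable membership. Over quadratic fields even Orbit Intersection is decidable. Over cubic fields Membership is at least as hard as solving two simultaneous quadratic equations in natural numbers.

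## 1 Introduction

In 1947 Markov [10] showed that no algorithm decides whether two finitely generated semigroups of integer matrices meet. Positive results on matrix semigroups have since required restrictions on the dimension or on the algebraic structure. Small dimension gives limited protection: mortality is undecidable in dimension three [14] and, by a recent result, in dimension two [15]. Structural restrictions such as commutativity [1], nilpotency [5] and solvability [3] have led to algorithms in all dimensions. Our aim is to find out exactly which structure is needed.

Write $\langle\mathcal G\rangle$ for the set of non-empty products of elements of $\mathcal G$. We study the following problems, whose inputs are finite sets and elements of a fixed matrix group.

i. *(Intersection Emptiness)* Is $\langle\mathcal G_1\rangle\cap\dots\cap\langle\mathcal G_M\rangle$ empty?

ii. *(Orbit Intersection)* Is $T\langle\mathcal G\rangle\cap S\langle\mathcal H\rangle$ empty?

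iii. *(Membership)* Does $A$ belong to $\langle\mathcal G\rangle$?

The third is a special case of the second. Babai, Beals, Cai, Ivanyos and Luks [1] solved both for commuting matrices over number fields. Dong [5] solved Intersection Emptiness in 2-step nilpotent groups, and Orbit Intersection in $\mathrm H_3(\mathbb Q)$. Halava and Harju [7] proved Intersection Emptiness undecidable for triangular $3\times3$ matrices. We show that, for algebraic groups over $\overline{\mathbb Q}$, the hypotheses "commutative" and "2-step nilpotent" are the exact conditions for decidability, up to finite index.

The Heisenberg groups have been the main test case. Colcombet, Ouaknine, Semukhin and Worrell [4] solved Membership in $\mathrm H_n(\mathbb Q)$, and its extension to number fields is recorded as open in [5]. Building on a reduction of Bodart [2], Shafrir [17] solved Membership in nilpotent groups whose commutator subgroup has Hirsch length at most two. This covers quadratic fields.

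In the other direction, Hilbert's tenth problem can be encoded in products of cyclic semigroups in large 2-step nilpotent groups [9, 13]. Roman'kov [16] proved Membership undecidable in a sufficiently large direct power of $\mathrm H_3(\mathbb Z)$, and in free nilpotent groups of large rank. A generic embedding transfers his result to $\mathrm H_3(K)$ for fields of sufficiently large degree. We show that degree four already suffices.

Our undecidability proofs concern three minimal obstructions. In the Heisenberg group, we compress a Diophantine system into one identity between squares of linear polynomials, each square involving only two consecutive unknowns. Such an identity can be evaluated by a product of very small matrices. The compression combines the equality case of the Cauchy–Schwarz inequality with digit coding of the kind used in [11]. We then force the generators to occur in a prescribed order. Shafrir [18] achieved this by adjoining a Heisenberg group as a direct factor, whereas we have to do it inside the given group. In the other two obstructions, the Engel group and the affine group of the line, we simulate counter machines. Our algorithms rest on Dong's theorem about subwords of length two.

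## 2 Main results

A *linear algebraic group* is a Zariski-closed subgroup $\mathbf G$ of some $\mathrm{GL}_n(\overline{\mathbb Q})$. Its identity component $\mathbf G^\circ$ is a normal subgroup of finite index. We count commutative groups as 2-step nilpotent.

**Theorem 1.** *Let $\mathbf G$ be a linear algebraic group over $\overline{\mathbb Q}$.*

1. *Intersection Emptiness is decidable in $\mathbf G$ if and only if $\mathbf G^\circ$ is 2-step nilpotent.*
2. *Membership is decidable in $\mathbf G$ if and only if $\mathbf G^\circ$ is commutative. The same holds for Orbit Intersection.*

*Whenever one of these problems is undecidable, it is undecidable in a finitely generated subgroup of $\mathbf G$. In (1), two semigroups suffice.*

For a commutative ring $R$ and $n\ge3$, the Heisenberg group $\mathrm H_n(R)$ consists of the matrices
$$(\mathbf a,\mathbf b,c):=\begin{pmatrix}1&\mathbf a^\top&c\\0&I_{n-2}&\mathbf b\\0&0&1\end{pmatrix},\qquad \mathbf a,\mathbf b\in R^{n-2},\ c\in R.$$
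For these groups we can say much more about the field. Let $K$ be a number field of degree $d$, with ring of integers $\mathcal O_K$.

**Theorem 2.** *Suppose that $n\ge4$ and $d\ge4$, or that $n=3$ and $d\ge6$. Then there is a finite set $\mathcal G\subset\mathrm H_n(\mathcal O_K)$ such that membership in $\langle\mathcal G\rangle$ is undecidable.*

The proof also applies to $\mathrm H_4(\mathbb Z)^4$ and $\mathrm H_3(\mathbb Z)^6$. The next theorem treats the smaller degrees.

**Theorem 3.**

1. *If $d\le2$, then Orbit Intersection is decidable in $\mathrm H_n(K)$ for every $n$.*
2. *If $d=3$, then solvability in $\mathbb N^m$ of two quadratic equations with integer coefficients reduces to Membership in $\mathrm H_{m+2}(K)$.*

We know of no algorithm for the problem in (2), which contains the congruent number problem when $m=4$. We do not settle decidability over cubic fields, nor the cases $n=3$, $d\in\{4,5\}$.

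For unipotent groups, the classification holds over each single field of degree at least six.

**Corollary 4.** *Let $d\ge6$ and let $\mathbf U$ be a unipotent algebraic group defined over $K$. Intersection Emptiness is decidable in $\mathbf U(K)$ if and only if $\mathbf U$ is 2-step nilpotent. Membership and Orbit Intersection are each decidable in $\mathbf U(K)$ if and only if $\mathbf U$ is commutative.*

## 3 Preliminaries

We take $0\in\mathbb N$. A statement holds for *sufficiently divisible* $\nu$ if it holds for all positive multiples of some positive integer. The symbol $[P]$ equals $1$ if the condition $P$ holds and $0$ otherwise.

**Number fields.** Write $K=\mathbb Q[\theta]$ and $R_e=\mathbb Z+\mathbb Z\theta+\dots+\mathbb Z\theta^e$. Let $\tau:K\to\mathbb Q$ give the coefficient of $\theta^{d-1}$ in the basis $1,\theta,\dots,\theta^{d-1}$. The bilinear form $\tau(xy)$ is non-degenerate, since its Gram matrix has ones on the antidiagonal and zeros above it.

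**Heisenberg groups.** The group law is
$$(\mathbf a,\mathbf b,c)(\mathbf a',\mathbf b',c')=(\mathbf a+\mathbf a',\ \mathbf b+\mathbf b',\ c+c'+\mathbf a^\top\mathbf b').$$
Put $v(\mathbf a,\mathbf b,c)=(\mathbf a,\mathbf b)$, $\zeta(c)=(0,0,c)$ and $\omega\big((\mathbf a,\mathbf b),(\mathbf a',\mathbf b')\big)=\mathbf a^\top\mathbf b'-\mathbf a'^\top\mathbf b$. Then $v$ is a homomorphism, $\zeta(c)$ is central, and
$$gg'=g'g\,\zeta\big(\omega(v(g),v(g'))\big).\tag{1}$$
The $\mathbb Q$-bilinear alternating form $\beta=\tau\circ\omega$ on $K^{2n-4}$ is non-degenerate.

**Algebraic groups.** We use the following facts from [8, §§19, 21]. A connected solvable group is a semidirect product of a torus and a unipotent group. If it is nilpotent, the product is direct. A connected group with a nilpotent Borel subgroup equals that subgroup. In characteristic zero, $\exp$ and $\log$ identify unipotent groups with nilpotent Lie algebras.

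We also use that the lattice of multiplicative relations among finitely many commuting invertible matrices over $\overline{\mathbb Q}$ is computable [1].

**Subwords of length two.** Let $A_1,\dots,A_k$ generate a 2-step nilpotent subgroup $\Gamma$ of the unitriangular group $\mathsf{UT}(n,\mathbb Q)$. We regard the $A_i$ as distinct letters. For a word $w$, let $\ell_i$ be the number of occurrences of $A_i$. Let $\delta_{ij}$ be the number of scattered subwords $A_iA_j$ minus the number of scattered subwords $A_jA_i$. The Baker–Campbell–Hausdorff formula gives
$$\log w=\sum_i\ell_i\log A_i+\frac12\sum_{i<j}\delta_{ij}[\log A_i,\log A_j].\tag{2}$$
Dong [5, Section 4] proved that, for $k\ge2$, prescribed values $\ell_i\in\mathbb N$ and $\delta_{ij}\in\mathbb Z$ are attained by some word whenever
$$\delta_{ij}\equiv\ell_i\ell_j\pmod2,\qquad|\delta_{ij}|\le\frac{\ell_i\ell_j}{4k^2}-2k(\ell_i+\ell_j)-4k^2\qquad(i<j).\tag{3}$$
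We use this in the following form, which is implicit in [5].

**Lemma 5.** *Let $\mathfrak n$ be the $\mathbb Q$-span of the brackets $[\log A_i,\log A_j]$. Let $X\in\sum_i\ell_i\log A_i+\mathfrak n$ with all $\ell_i\in\mathbb Q_{>0}$, and let $c\in[\Gamma,\Gamma]$. For sufficiently divisible $\nu$, the element $\exp(\nu X)c$ is the value of a word with exactly $\nu\ell_i$ occurrences of each $A_i$.*

*Proof.* The case $k=1$ is trivial. Otherwise, $\log c$ is an integer combination of the brackets. So for sufficiently divisible $\nu$, the element $\nu X+\log c$ has the form (2) with even letter counts $\nu\ell_i$ and even integers $\delta_{ij}=O(\nu)$. The bound in (3) grows quadratically in $\nu$. ∎

**Counter machines.** A *machine* has states $0,\dots,Q$ and two counters ranging over $\mathbb Z$. A transition is a tuple $(q,\kappa,d_1,d_2,q')$ with $\kappa\in\{0,1,2\}$ and $d_i\in\{-1,0,1\}$. It leads from the configuration $(q,n_1,n_2)$ to $(q',n_1+d_1,n_2+d_2)$, provided that $\kappa=0$ or $n_\kappa=0$. A *return* is a non-empty run from $(0,0,0)$ to $(0,0,0)$.

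**Lemma 6.** *It is undecidable whether a machine has a return.*

*Proof.* Halting is undecidable for programs that act on one positive integer, initially $1$, by multiplications and conditional divisions by constants [12, Chapter 14]. Each instruction is a finite union of rules $ak+r\mapsto bk+r'$ $(k\in\mathbb N)$, together with changes of state.

Keep the integer in the first counter. To apply a rule, repeatedly add $(-a,b)$ to the counters, then add $(-r,r')$ and test the first counter for zero. Next repeatedly add $(1,-1)$ and test the second counter for zero. The tests force both loops to run the correct number of times. After halting, decrement the first counter arbitrarily often and go to state $0$, which is not entered otherwise. ∎

## 4 A Diophantine problem for chains of squares

A product of powers of Heisenberg matrices evaluates quadratic polynomials in the exponents. Over a quartic field we can afford three such polynomials, because the fourth central coordinate is needed in Section 5.2. Since the matrices are small, the polynomials must also be computable in one pass that remembers only two integers. This section constructs an undecidable problem within these limits.

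Let $T$ be an indeterminate and let $\xi_0,\dots,\xi_N$ be unknowns. A *link* at position $j$ is an expression
$$\xi_{j-1}+(\xi_j-b)T\qquad\text{or}\qquad\xi_j+(\xi_{j-1}-b)T,\qquad b\in\mathbb Z.$$
A *chain polynomial* is a sum $\Phi=\sum_{j=1}^Nw_jl_j^2$, where $l_j$ is a link at position $j$, the *weights* $w_j$ are integers, and no sum of two or more consecutive weights is zero. The equation $\Phi=0$ is understood in $\mathbb Z[T]$.

If only one weight is negative, this equation makes all links of non-zero weight proportional.

**Lemma 7.** *Let $w_j>0$ and $u_j,v_j,u,v$ be integers with $u_1=1$, and put $\lambda=v_1$. Then $\sum_jw_j(u_j+v_jT)^2=(u+vT)^2$ if and only if*
$$v=\lambda u,\qquad v_j=\lambda u_j\ \text{ for all }j,\qquad\sum_jw_ju_j^2=u^2.$$

*Proof.* Sufficiency is clear. Conversely, comparing coefficients gives $u^2\ge w_1>0$ and
$$\sum_jw_j(uv_j-vu_j)^2=u^2v^2-2(uv)^2+v^2u^2=0.$$
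Hence $v_j=(v/u)u_j$ for all $j$. Taking $j=1$ gives $v/u=\lambda$. ∎

**Proposition 8.** *For every recursively enumerable $\Omega\subseteq\mathbb N$ there is a chain polynomial $\Phi$ such that, for all $t\in\mathbb N$,*
$$t\in\Omega\iff\Phi(1,\xi_1,\dots,\xi_{N-1},t)=0\ \text{ for some }\xi_1,\dots,\xi_{N-1}\in\mathbb Z.$$

*Proof.* **Step 1: a diagonal system.** By the Davis–Putnam–Robinson–Matiyasevich theorem [11], $\Omega$ is Diophantine. Introducing new unknowns and using $2xy=(x+y)^2-x^2-y^2$, we obtain polynomials $P_1,\dots,P_s$ in $x_1,\dots,x_r$ with two properties. Each is an integer combination of $1$, the $x_i$ and the $x_i^2$. They have a common integer zero with $x_r=t$ exactly when $t\in\Omega$. We may assume that $r\ge2$ and that $x_1$ does not occur. We can therefore also require that $\sigma:=x_1+\dots+x_r$ vanishes.

Introduce unknowns $y_i,z_i$ for $1\le i\le r$, put $m=2r+1+s$, and define
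$$f_0=f_1=0,\qquad f_{2i}=y_i^2-z_i^2+2x_i+1,\qquad f_{2i+1}=x_i^2-y_i^2.$$
Let $f_{2r+1+j}$ be obtained from $2P_j$ by replacing each square $x_i^2$ with $y_i^2$, and each $2x_i$ in the linear part with $z_i^2-y_i^2-1$. Then $t\in\Omega$ exactly when
$$\sigma=f_0=\dots=f_m=0\tag{4}$$
has an integer solution with $x_r=t$. Indeed, (4) implies $P_j=0$ for all $j$, and conversely we can take $y_i=x_i$ and $z_i=x_i+1$.

Let $\mu$ range over the $x_i,y_i,z_i$ and four further *slack* unknowns. Put $b_\mu=1$ if $\mu$ is one of the $x_i$, and $b_\mu=0$ otherwise. Let $a_{\mu,k}$ be the coefficient of $\mu^2$ in $f_k$. By construction,
$$f_k=f_k(0)+\sum_\mu a_{\mu,k}\mu^2+2[0<k<m]\sum_\mu b_\mu a_{\mu,k+1}\mu.\tag{5}$$

**Step 2: a single equation.** Fix an integer $L\ge8(1+\max|a_{\mu,k}|)$. For a large positive multiple $C$ of $L$, put
$$E_k=L\sum_\mu\mu^2+2L[0<k<m]\,\sigma+f_k+C\qquad(0\le k\le m).$$
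Thus $E_0=L\sum\mu^2+C>0$. The quadratic part of $E_k-E_0$ is at most $\frac L8\sum\mu^2$ in absolute value. For large $C$, the remaining part is at most $\frac L8\sum\mu^2+\frac C4$ in absolute value. Hence $|E_k-E_0|\le E_0/4$ everywhere.

We claim that $t\in\Omega$ exactly when
$$\sum_{k=0}^m(E_k-\lambda^2)\lambda^{2k}=0\tag{6}$$
has an integer solution with $x_r=t$.

Suppose (6) holds. Then $\lambda\ne0$, because $E_0>0$. Moreover $\lambda^2$ is a weighted average of the $E_k$, so it lies between $3E_0/4$ and $5E_0/4$. This gives $|E_k-\lambda^2|\le E_0/2<\lambda^2$. The first non-zero coefficient $E_k-\lambda^2$ in (6) would be divisible by $\lambda^2$, so all of them vanish. Now $E_1=E_0$ gives $\sigma=0$, and then $E_k=E_0$ gives $f_k=0$.

Conversely, suppose (4) holds. Take a large multiple $\lambda$ of $L$. By the four-square theorem, the slack unknowns can be chosen so that $E_0=\lambda^2$. Then every $E_k$ equals $\lambda^2$, and the claim follows.

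**Step 3: the chain.** Put $w_{\mu,k}=L+a_{\mu,k}\ge2$. For each $\mu$, take a separate list of unknowns $\eta_0,\dots,\eta_{m+1}$, identify $\eta_0$ with $\mu$, and form the *block*
$$\sum_{k=0}^mw_{\mu,k}\Big(\eta_k+\big(\eta_{k+1}-[k=1]b_\mu\big)T\Big)^2.$$
All links of this block are multiples of $1+\lambda T$ exactly when
$$\eta_1=\lambda\mu,\qquad\eta_k=\lambda^{k-2}(\lambda^2\mu+b_\mu)\quad(k\ge2).$$
In that case $\eta_k^2=\lambda^{2k}\mu^2+2b_\mu\lambda^{2k-2}\mu+b_\mu\lambda^{2k-4}$ for $k\ge2$. Summing over all blocks and using (5), we get
$$\sum_\mu\sum_{k=0}^mw_{\mu,k}\eta_k^2=\sum_{k=0}^m(E_k-C+e_k)\lambda^{2k},\tag{7}$$
where the $e_k$ are integer constants independent of $C$.

Put $c_k=C-e_k-[k\ge1]$, and take $C$ large enough that all $c_k\ge2$. With one more list of unknowns, form the *initial block*
$$\sum_{k=0}^mc_k(\eta_k+\eta_{k+1}T)^2-(\eta_{m+1}+\eta_{m+2}T)^2.$$
Concatenate all the lists. Put the initial list first, and put the list of $x_r$ last and in reverse order. Join consecutive lists by links of weight zero, and let $\Phi$ be the sum of the blocks. Its weights are at least $2$, except for one weight $-1$ and some isolated zeros. So $\Phi$ is a chain polynomial.

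The conditions $\xi_0=1$ and $\xi_N=t$ say that the initial list begins with $1$ and that $x_r=t$. Put $\lambda=\xi_1$. By Lemma 7, $\Phi=0$ exactly when the links of all blocks are multiples of $1+\lambda T$ and the constant coefficient of $\Phi$ vanishes. The first condition determines all unknowns from arbitrary integer values of $\lambda$ and the $\mu$. In particular, it gives $\eta_k=\lambda^k$ in the initial block. By (7), the second condition then reads
$$\sum_{k=0}^m\big(E_k-[k\ge1]\big)\lambda^{2k}-\lambda^{2m+2}=0.$$
This is equation (6). ∎

## 5 Undecidability of Membership in $\mathrm H_n(K)$

This section proves Theorem 2. We first evaluate chain polynomials by products of powers, and then remove the need to prescribe the order of the factors. Since $\mathrm H_4$ embeds in $\mathrm H_n$ for $n\ge4$, we may assume $n\in\{3,4\}$ in the first step.

Call a subgroup $H\le\mathrm H_n(K)$ *isotropic* if $\tau(c)=0$ whenever $\zeta(c)\in H$. By (1), the form $\beta$ then vanishes on $v(H)\times v(H)$.

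### 5.1 Evaluating a chain

Let $\mathbf x:\mathbb Z^m\to K^{n-2}$ and $\gamma:\mathbb Z^m\to K$ be additive maps, and let $A$ be a symmetric matrix over $K$. Consider the expression $F(p)=\mathbf x(p)^\top A\mathbf x(p)+\gamma(p)+c_0$. For $e\in\mathbb Z^m$ define
$$g(F,e)=\big(\mathbf x(e),\ 2A\mathbf x(e),\ F(e)-F(0)\big).$$
Then
$$(\mathbf x(p),\mathbf y,c)\,g(F,e)^k=\big(\mathbf x(p+ke),\ \mathbf y+2kA\mathbf x(e),\ c+F(p+ke)-F(p)\big).\tag{8}$$
For $k=1$ this is the group law, and it follows for all $k\in\mathbb Z$ by induction.

**Proposition 9.** *Let $n=4$ and $d\ge4$, or $n=3$ and $d\ge6$. There exist a finitely generated isotropic subgroup $H\le\mathrm H_n(K)$, a subgroup $Z\le H\cap\zeta(K)$, and elements $h_1,\dots,h_k\in H$ such that:*

1. *the vectors $v(h_i)$ are pairwise linearly independent over $\mathbb Q$ and span a space of dimension at least three;*
2. *membership of elements of $H$ in $Zh_1^{\mathbb Z}\cdots h_k^{\mathbb Z}$ is undecidable.*

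*Proof.* Define $\mathbf x:\mathbb Z^2\to K^{n-2}$, matrices $B_0,B_1$, and additive groups $Y,P$ as follows.

| | $\mathbf x(a,b)$ | $B_0$ | $B_1$ | $Y$ | $P$ |
|---|---|---|---|---|---|
| $n=4$ | $(a+b\theta,\ b+a\theta)$ | $\mathrm{diag}(1,0)$ | $\mathrm{diag}(0,1)$ | $R_1\times R_1$ | $R_2$ |
| $n=3$ | $a+b\theta$ | $1$ | $\theta^2$ | $R_3$ | $R_4$ |

In both cases $B_i\mathbf x(p)\in Y$, $\mathbf x(p)^\top Y\subseteq P$ and $\tau(P)=0$. Therefore
$$H=\{(\mathbf x(p),\mathbf y,c):p\in\mathbb Z^2,\ \mathbf y\in Y,\ c\in P\}$$
is a finitely generated isotropic subgroup.

Let $\rho:P\to\mathbb Z[T]$ be the additive map sending $1,\theta,\theta^2$ to $1,T,T^2$ and, if $n=3$, sending $\theta^3,\theta^4$ to $T,1$. For $p=(a,b)$ we have
$$\rho\big(\mathbf x(p)^\top B_0\mathbf x(p)\big)=(a+bT)^2,\qquad\rho\big(\mathbf x(p)^\top B_1\mathbf x(p)\big)=(b+aT)^2.\tag{9}$$
Put $Z=\zeta(\ker\rho)$.

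Apply Proposition 8 to a recursively enumerable, undecidable set $\Omega$. Let $\mathbf e_j$ be $(1,0)$ for even $j$ and $(0,1)$ for odd $j$. Store two consecutive unknowns in the point
$$p_j=\xi_{j-1}\mathbf e_{j-1}+\xi_j\mathbf e_j.$$
By (9), we can write $w_jl_j^2=\rho(q_j(p_j))$, where $q_j(p)$ is the sum of $w_j\mathbf x(p)^\top B_i\mathbf x(p)$, for a suitable $i\in\{0,1\}$, and an affine map $\mathbb Z^2\to P$.

For $1\le j\le N+1$, put $F_j=q_j+\dots+q_N$ and $g_j=g(F_j,\mathbf e_j)\in H$. In particular $F_{N+1}=0$. Let $h=(\mathbf x(\mathbf e_0),0,F_1(\mathbf e_0))$.

Integer exponents $k_1,\dots,k_{N+1}$ correspond bijectively to integers $\xi_1,\dots,\xi_{N+1}$ through $\xi_{-1}=0$, $\xi_0=1$ and $\xi_j=\xi_{j-2}+k_j$. Then $p_j=p_{j-1}+k_j\mathbf e_j$, and (8) gives
$$h\,g_1^{k_1}\cdots g_{N+1}^{k_{N+1}}=(\mathbf x(p_{N+1}),\mathbf y,c)$$
for some $\mathbf y\in Y$, where
$$c=F_1(p_0)+\sum_{j=1}^{N+1}\big(F_j(p_j)-F_j(p_{j-1})\big)=\sum_{j=1}^Nq_j(p_j).$$
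So $\rho(c)=\Phi(\xi_0,\dots,\xi_N)$. Left multiplication by $(0,-\mathbf y,0)$ clears the middle entry and changes nothing else. Also $p_{N+1}=t\mathbf e_N$ means that $\xi_N=t$ and $\xi_{N+1}=0$. Hence
$$t\in\Omega\iff h^{-1}(\mathbf x(t\mathbf e_N),0,0)\in Z\cdot h^{-1}(0,Y,0)h\cdot g_1^{\mathbb Z}\cdots g_{N+1}^{\mathbb Z}.$$
The group $h^{-1}(0,Y,0)h$ is a product of four cyclic groups, given by a basis of $Y$. This proves (2).

These four generators have linearly independent vectors $(0,\mathbf y_i)$, none of which is parallel to any $v(g_j)$. Suppose that $v(g_i)$ and $v(g_j)$ are parallel, with $i<j$. Then $i\equiv j\pmod2$ and the two vectors are equal. So $(aB_0+bB_1)\mathbf x(\mathbf e_j)=0$ for integers $a,b$ with $a+b=w_i+\dots+w_{j-1}\ne0$. This is impossible, because $B_0\mathbf x(\mathbf e_j)$ and $B_1\mathbf x(\mathbf e_j)$ are linearly independent over $\mathbb Q$. This proves (1). ∎

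### 5.2 Forcing the order of the generators

We add *separators* that cut a word into phases. The coordinate $\tau$ then does two jobs. Its denominator detects separators in the wrong order, and its sign detects a generator in the wrong phase.

**Proposition 10.** *Let $H\le\mathrm H_n(K)$ be isotropic, and let $Z\le H\cap\zeta(K)$ be finitely generated. Let $h_1,\dots,h_k\in H$. Suppose that the vectors $v_j=v(h_j)$ are non-zero, lie on distinct rays $\mathbb Q_{>0}v_j$, and span a $\mathbb Q$-space $V$ of dimension at least three. Then one can compute a finite set $\mathcal G\subset\mathrm H_n(K)$ and an element $S$ such that, for all $g\in H$,*
$$gS\in\langle\mathcal G\rangle\iff g\in Zh_1^{\mathbb N}\cdots h_k^{\mathbb N}.$$

*Proof.* Put $u_j=(k+1)^{k+1}+(k+1)^j$. If $\sum n_ju_j=\sum u_j$ with $n_j\in\mathbb N$, then $\sum n_j\le k$. Uniqueness of expansions in base $k+1$ then gives $n_1=\dots=n_k=1$.

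We first find $v_0\in V$ and linear forms $\phi_0=0,\phi_1,\dots,\phi_k:V\to\mathbb Q$ such that
$$\phi_i(v_j)>\phi_j(v_j),\qquad\phi_j(v_0)-\phi_{j-1}(v_0)=u_j\tag{10}$$
for all $1\le j\le k$ and all $0\le i\le k$ with $i\ne j$.

Choose $v_0$ outside the finitely many subspaces $\mathbb Qv_i+\mathbb Qv_j$. The images $\bar v_j$ in $V/\mathbb Qv_0$ are non-zero and still lie on distinct rays. For a Euclidean structure on this quotient, the real forms $v\mapsto-\bar v_j\cdot\bar v/|\bar v_j|$ satisfy the strict inequalities in (10). Approximate them by rational forms vanishing on $v_0$. To the $j$-th form add $\varepsilon(u_1+\dots+u_j)\psi$, where $\psi$ is a rational form with $\psi(v_0)=1$ and $\varepsilon>0$ is a small rational. Replacing $v_0$ by $v_0/\varepsilon$ gives (10).

Since $\beta$ is non-degenerate, there are $s_j\in K^{2n-4}$ with $\beta(s_j,\cdot)=\phi_j-\phi_{j-1}$ on $V$. Choose distinct primes $\pi_1,\dots,\pi_k$ that exceed $\sum u_j$ and divide none of the denominators of the numbers $\beta(s_i,s_j)$ and $\beta(s_i,v_j)$. Choose separators $S_j$ with
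$$v(S_j)=s_j+v_0/\pi_j.$$
Put $\Sigma_j=S_1\cdots S_j$, $S=\Sigma_k$ and $\tilde h_j=\Sigma_j^{-1}h_j\Sigma_j$. As $\beta$ vanishes on $V\times V$, we have $\beta(v(\Sigma_j),\cdot)=\phi_j$ on $V$. Let $\mathcal G$ consist of the $S_j$, the $\tilde h_j$, and semigroup generators of $Z$.

If $g=zh_1^{n_1}\cdots h_k^{n_k}$ with $z\in Z$, then $gS=zS_1\tilde h_1^{n_1}\cdots S_k\tilde h_k^{n_k}\in\langle\mathcal G\rangle$.

Conversely, suppose that a word over $\mathcal G$ has value $gS$. The homomorphism $\beta(v(\cdot),v_0)$ vanishes on $H$ and on each $\tilde h_j$, and sends $S_j$ to $u_j$. So each separator occurs exactly once.

Using (1), move all separators to the right and then sort them. This gives $gS=g'\zeta(c+c')S$. Here $g'\in H$ is the value of the word obtained by deleting the separators and replacing each $\tilde h_j$ with $h_j$, and
$$c=\sum\omega\big(v(\Pi)-v(\Sigma_j),v_j\big),\qquad c'=\sum\omega\big(v(S_j),v(S_i)\big).$$
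The first sum runs over all occurrences of letters $\tilde h_j$, and $\Pi$ is the product of the separators preceding the occurrence. The second runs over the *inversions*, that is, the pairs $i<j$ such that $S_j$ precedes $S_i$. Since $\zeta(c+c')=g'^{-1}g\in H$, we have
$$\tau(c)+\tau(c')=0.\tag{11}$$

The number $\tau(c)$ is an integer combination of the $\beta(s_i,v_j)$. An inversion contributes
$$\beta(s_j,s_i)+\frac{u_j}{\pi_i}-\frac{u_i}{\pi_j}$$
to $\tau(c')$. Suppose there is an inversion, and let $i$ be the least index involved in one. The terms of (11) whose denominator is divisible by $\pi_i$ add up to $u/\pi_i$, where $u$ is a non-empty sum of distinct $u_j$. Since $0<u<\pi_i$, this contradicts (11).

So the separators are in order, and $c'=0$. An occurrence of $\tilde h_j$ preceded by exactly $i$ separators contributes $\phi_i(v_j)-\phi_j(v_j)$ to $\tau(c)$. By (10) and (11), every occurrence has $i=j$. Hence $c=0$ and $g=g'\in Zh_1^{\mathbb N}\cdots h_k^{\mathbb N}$. ∎

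*Proof of Theorem 2.* Take the data of Proposition 9 and apply Proposition 10 to the list $h_1,h_1^{-1},\dots,h_k,h_k^{-1}$. We obtain a fixed semigroup $\langle\mathcal G\rangle$ whose membership problem is undecidable for inputs in the finitely generated group generated by $H$ and $\mathcal G$. For a suitable positive integer $D$, the automorphism $(\mathbf a,\mathbf b,c)\mapsto(D\mathbf a,D\mathbf b,D^2c)$ carries this group into $\mathrm H_n(\mathcal O_K)$. ∎

The proof uses only that $K=\mathbb Q[\theta]$ is a commutative algebra of dimension $d$. Taking the algebra $\mathbb Q^d$ with $\theta=(1,2,\dots,d)$ gives the statements about $\mathrm H_4(\mathbb Z)^4$ and $\mathrm H_3(\mathbb Z)^6$.

## 6 Undecidability beyond 2-step nilpotency

A connected group that is not 2-step nilpotent is either nilpotent of higher class or not nilpotent at all. In both cases we reduce from Lemma 6. One semigroup records the errors made by a sequence of transitions, and the other accepts only records without errors.

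### 6.1 Unipotent groups of class at least three

Here errors cannot cancel, because they are recorded as a sum of squares.

**Proposition 11.** *Let $d\ge5$ and let $\mathbf U$ be a unipotent group over $K$ of class at least three. Intersection Emptiness for two semigroups is undecidable in a finitely generated subgroup of $\mathbf U(K)$.*

*Proof.* The *Engel group* $\mathrm E(K)$ consists of the pairs $(f,x)$ with $f\in K[T]$, $\deg f\le2$ and $x\in K$, under the law
$$(f,x)(f',x')=\big(f(T)+f'(T+x),\ x+x'\big).$$

We first check that $\mathrm E(K)$ is a quotient of a subgroup of $\mathbf U(K)$. If $[x,[x,y]]=0$ held throughout the Lie algebra, then $[x,[y,z]]$ would be alternating. The Jacobi identity would give $3[x,[y,z]]=0$, contrary to the hypothesis. So some $x,y$ generate a subalgebra of class at least three. Factor out a hyperplane of the third term of its lower central series that contains the fourth term. The quotient has dimension four and class three. After a linear change of $x,y$ it satisfies $[y,[x,y]]=0$, so it is the Lie algebra of $\mathrm E(K)$.

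For $\mathbf n=(n_0,n_1,n_2)\in\mathbb Z^3$, let $\iota(\mathbf n)=p(\theta)$, where $p\in\mathbb Q[T]$ has degree at most two and $p(i)=n_i$ for $i=0,1,2$. Since $d\ge5$, there are $y_0,y_1,y_2\in K$ with $\tau(y_ip(\theta))=p(i)$ for all rational polynomials $p$ of degree at most four.

To a transition $e=(q,\kappa,d_1,d_2,q')$ associate
$$g_e=\Big(y_0(T-q)^2+[\kappa\ne0]\,y_\kappa T^2,\ \ \iota(q'-q,d_1,d_2)\Big).$$
For all machines, these elements lie in the finitely generated group $\Gamma$ generated by $(0,\iota(\mathbb Z^3))$ and the elements $(y_iT^j,0)$ with $0\le i,j\le2$. Define the subgroup
$$\Delta=\{(f,0)\in\Gamma:\tau(f(0))=0\}.$$

Consider any sequence of transitions $e_1,\dots,e_m$, where $e_s$ has source state $q_s$ and test $\kappa_s$. Let $\mathbf n^s$ be the sum of the first $s$ displacements $(q'-q,d_1,d_2)$. Then $g_{e_1}\cdots g_{e_m}=(f,\iota(\mathbf n^m))$, with
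$$\tau(f(0))=\sum_{s=1}^m\Big((n_0^{s-1}-q_s)^2+[\kappa_s\ne0]\,(n_{\kappa_s}^{s-1})^2\Big).$$
So a non-empty product lies in $\Delta$ exactly when the sequence is a return.

Lift the generators of $\Gamma$ to obtain a finitely generated group $\tilde\Gamma\le\mathbf U(K)$ mapping onto $\Gamma$. The preimage $\tilde\Delta$ of $\Delta$ is a subgroup of a finitely generated nilpotent group, so it is finitely generated as a semigroup. Lifts of the $g_e$ are computable. The semigroup they generate meets $\tilde\Delta$ exactly when the machine has a return. ∎

### 6.2 The affine group

Here the counters are exponents of two quadratic units. A zero test asks whether a number lies in a subfield. Errors cannot cancel, because the last error outweighs all earlier ones.

Let $F=\mathbb Q(\sqrt2,\sqrt3)\subset\mathbb R$ and $\mathcal O=\mathbb Z[\sqrt2,\sqrt3]$, and put
$$\epsilon_1=3+2\sqrt2,\qquad\epsilon_2=2+\sqrt3,\qquad\vartheta=1+\sqrt[3]2.$$
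The $\epsilon_i$ are units of $\mathcal O$ greater than $1$, and $\epsilon_1\epsilon_2<24$. For each $i$, an automorphism $\sigma_i$ of $F$ inverts $\epsilon_i$ and fixes the other unit. The number $\vartheta$ has degree three over $F$. No $\vartheta^k$ with $k\ne0$ lies in $F$, since positive powers have a positive coefficient of $\sqrt[3]2$.

Let $\Lambda\le\mathbb R_{>0}$ be the free abelian group generated by $2,\epsilon_1,\epsilon_2,\vartheta$. We multiply affine maps by the rule $(b,a)(b',a')=(b+ab',aa')$, and call $a$ the *slope*.

**Proposition 12.** *Membership, and Intersection Emptiness for two semigroups, are undecidable in a finitely generated subgroup of $\overline{\mathbb Q}\rtimes\Lambda$.*

*Proof.* The space $F(\vartheta)^5$ embeds $F(\vartheta)$-linearly in $\overline{\mathbb Q}$. We may therefore use translation parts with up to five coordinates. All elements below lie in the group generated by $\Lambda$ and the translations $\mathcal O^5$.

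**Intersection.** Given a machine, choose a power of two $r\ge96(Q+1)$. For a transition $e=(q,\kappa,d_1,d_2,q')$, put
$$a_e=r\epsilon_1^{d_1}\epsilon_2^{d_2},\qquad g_e=\big((q-a_eq',\ [\kappa=1],\ [\kappa=2]),\ a_e\big).$$
Let $\mathcal G$ be the set of the $g_e$. Let $\mathcal H$ consist of $(0,r)$ and finitely many translations, chosen so that
$$\langle\mathcal H\rangle=\big\{(\mathbf b,r^m):\mathbf b\in\{0\}\times\mathbb Z[\sqrt3]\times\mathbb Z[\sqrt2],\ m\in\mathbb N\big\}.$$

Consider any non-empty sequence of transitions $e_1,\dots,e_m$, with source states $q_s$, target states $q'_s$ and tests $\kappa_s$. Let $(x_s,y_s)$ be the sum of the first $s$ counter updates, and put $\alpha_s=r^s\epsilon_1^{x_s}\epsilon_2^{y_s}$. With the convention $q'_0=q_{m+1}=0$, the product $g_{e_1}\cdots g_{e_m}$ equals $((b_0,b_1,b_2),\alpha_m)$, where
$$b_0=\sum_{s=0}^m(q_{s+1}-q'_s)\alpha_s,\qquad b_i=\sum_{s:\ \kappa_{s+1}=i}\alpha_s\quad(i=1,2).$$
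If the sequence is a return, this element belongs to $\langle\mathcal H\rangle$.

Conversely, suppose that it belongs to $\langle\mathcal H\rangle$. Then $\alpha_m$ is rational, so $x_m=y_m=0$. We have $\alpha_{s+1}\ge4(Q+1)\alpha_s$, so the last non-zero term of $b_0$ would outweigh the sum of the earlier ones. Since $b_0=0$, we get $q_{s+1}=q'_s$ for all $s$.

Next,
$$0=b_1-\sigma_1(b_1)=\sum_{s:\ \kappa_{s+1}=1}r^s\epsilon_2^{y_s}\big(\epsilon_1^{x_s}-\epsilon_1^{-x_s}\big).$$
Put $h_s=r^s\epsilon_2^{y_s}\epsilon_1^{|x_s|}$, so that $h_{s+1}\ge4h_s$. The term with index $s$ has absolute value at most $h_s$, and at least $h_s/2$ if $x_s\ne0$. The terms before it contribute at most $h_s/3$. So there is no last non-zero term, and every test of the first counter succeeds. The same argument with $\sigma_2$ handles the second counter. Hence $\langle\mathcal G\rangle$ meets $\langle\mathcal H\rangle$ exactly when the machine has a return.

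**Membership.** We add two coordinates. Let $\mathcal G'$ consist of:

- the *forward* letters $((\mathbf b,1,0),a)$ and the *marked* letters $((\mathbf b,1,0),a\vartheta)$, for $(\mathbf b,a)\in\mathcal G$;
- the *backward* letters $((\vartheta^{-1}\mathbf b,0,1),a)$, for $(\mathbf b,a)\in\mathcal H^{-1}$;
- the *erasers* $((\mathbf 0,\pm\vartheta^{-1}o,0),1)$ and $((\mathbf 0,0,\pm\vartheta o),1)$, for $o$ in a $\mathbb Z$-basis of $\mathcal O$.

We claim that $(0,\vartheta)\in\langle\mathcal G'\rangle$ exactly when $\langle\mathcal G\rangle$ meets $\langle\mathcal H\rangle$.

A word with value $(0,\vartheta)$ contains exactly one marked letter. The slope of a prefix lies in $F_{>0}$ if the prefix omits this letter, and in $\vartheta F_{>0}$ otherwise.

The fourth coordinate of the value lies in $\vartheta^{-1}F\oplus F\oplus\vartheta F$. Its component in $\vartheta F$ is a sum of positive terms, one for each forward letter after the marked letter. So there are no such letters. Likewise, the fifth coordinate lies in $F\oplus\vartheta F\oplus\vartheta^2F$, and its component in $F$ shows that no backward letter precedes the marked letter.

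The first three coordinates and the slope now say that $uw^{-1}=1$. Here $u$ is a non-empty word over $\mathcal G$ and $w$ is a possibly empty word over $\mathcal H$. Since $1\in\langle\mathcal H\rangle$, the two semigroups meet.

Conversely, let $u$ and $w$ be non-empty words over $\mathcal G$ and $\mathcal H$ with the same value. Write $u$ in forward letters, marking the last one, and append $w^{-1}$ in backward letters. The result has slope $\vartheta$, and its first three coordinates vanish. All prefixes of $u$ and $w$ have slopes in $\mathcal O$. So the fourth coordinate lies in $\mathcal O$ and the fifth in $\vartheta\mathcal O$. Erasers at the end cancel the fourth coordinate, and erasers at the beginning cancel the fifth. ∎

## 7 Classification of linear algebraic groups

It remains to give the algorithms for Theorem 1 and to find one of the three obstructions in every other group.

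Fix representatives $R_u$ for the elements $u$ of the finite group $\mathbf G/\mathbf G^\circ$, with $R_1=I$. The *coset graph* of a finite set $\mathcal G\subset\mathbf G$ has vertex set $\mathbf G/\mathbf G^\circ$. For each vertex $u$ and each $A\in\mathcal G$, it has an edge $u\to uA$ labelled $R_uAR_{uA}^{-1}\in\mathbf G^\circ$. A word over $\mathcal G$ defines a walk starting at $1$. If the walk ends at $u$, then the value of the word is the product of the labels, multiplied on the right by $R_u$.

**Proposition 13.** *If $\mathbf G^\circ$ is commutative, then Orbit Intersection is decidable in $\mathbf G$.*

*Proof.* Try all pairs of end vertices $u,u'$ for the two walks. If $x,y$ denote the products of their labels, the equation $TxR_u=SyR_{u'}$ becomes
$$(SyS^{-1})^{-1}(TxT^{-1})=SR_{u'}R_u^{-1}T^{-1}.$$
Discard the pair unless the right side lies in $\mathbf G^\circ$. Otherwise this is an equation between commuting matrices. By [1], it is a computable system of linear equations and congruences in the numbers of times each edge is used. The edge counts of non-empty walks with given endpoints are effectively definable in Presburger arithmetic, so the question is decidable. ∎

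**Proposition 14.** *If $\mathbf G^\circ$ is 2-step nilpotent, then Intersection Emptiness is decidable in $\mathbf G$.*

*Proof.* An intersection of semigroups is closed under powers. So if it is non-empty, it meets $\mathbf G^\circ$. We must therefore decide whether the $M$ coset graphs have non-empty closed walks at $1$ with the same label.

Write $\mathbf G^\circ=\mathbf T\times\mathbf U$, with $\mathbf T$ a torus and $\mathbf U$ unipotent. Compute the Jordan decompositions of the labels and the relations among their semisimple parts. Factoring out torsion maps the group generated by the labels into some $\mathbb Z^s\times\mathbf U(K)$, which embeds effectively in some $\mathsf{UT}(n',\mathbb Q)$. The kernel is finite and central, so elements with the same image have a common power. We may thus assume that the labels generate a 2-step nilpotent subgroup of $\mathsf{UT}(n',\mathbb Q)$.

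Let $E$ be a strongly connected subgraph of one coset graph that contains the vertex $1$ and at least one edge. For each vertex $u$ of $E$, choose directed paths $p_u$ from $1$ to $u$ and $q_u$ from $u$ to $1$. The closed walks $p_uq_u$, together with the walks $p_ueq_{u'}$ for the edges $e:u\to u'$, generate the fundamental group $\pi_1(E,1)$. List the non-empty ones as $\gamma_1,\dots,\gamma_k$, and identify walks with their labels.

Let $\mathfrak n_E$ be the span of the brackets $[\log\gamma_i,\log\gamma_j]$. By (2), the map $\gamma\mapsto\log\gamma\bmod\mathfrak n_E$ is a homomorphism on $\pi_1(E,1)$. It factors through the abelianization, which is the group of integer circulations on $E$. It therefore extends to a computable linear map $L_E$ on rational circulations. Define
$$C_E=\{X:\ X\equiv L_E(f)\bmod\mathfrak n_E\ \text{ for some rational circulation $f$ positive on every edge of $E$}\}.$$
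A closed walk at $1$ that uses exactly the edges of $E$ has its logarithm in $C_E$.

Conversely, let $X\in C_E$, with circulation $f$. For a suitable positive integer $\nu_0$, subtracting the edge counts of $\gamma_1,\dots,\gamma_k$ from $\nu_0f$ leaves a positive integer circulation on $E$. By Euler's theorem, this is the edge count of a closed walk $\gamma_0$ at $1$. Then
$$\nu_0X\in\log\gamma_0+\dots+\log\gamma_k+\mathfrak n_E.$$
By Lemma 5, $\exp(\nu X)$ is the label of a non-empty closed walk at $1$ for sufficiently divisible $\nu$.

So the intersection is non-empty exactly when $C_{E_1}\cap\dots\cap C_{E_M}\ne\emptyset$ for some choice of subgraphs $E_1,\dots,E_M$. There are finitely many choices, and each is decided by linear programming. ∎

*Proof of Theorem 1.* Propositions 13 and 14 give the decidable cases.

Suppose that $\mathbf G^\circ$ is not nilpotent. Then a Borel subgroup is not nilpotent either, so its maximal torus acts non-trivially on the Lie algebra of its unipotent part. Hence there are a non-zero nilpotent matrix $X$ in this Lie algebra, a cocharacter $\chi$ of the torus, and an integer $e\ne0$ such that
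$$\chi(s)X\chi(s)^{-1}=s^eX.$$
Since $\Lambda$ is free abelian, there is a homomorphism $\varrho:\Lambda\to\overline{\mathbb Q}^\times$ with $\varrho(a)^e=a$. The map
$$(b,a)\longmapsto\exp(bX)\,\chi(\varrho(a))$$
is a homomorphism $\overline{\mathbb Q}\rtimes\Lambda\to\mathbf G$. It is injective, because conjugating $X$ recovers $a$. By Proposition 12, all three problems are undecidable.

Now suppose that $\mathbf G^\circ=\mathbf T\times\mathbf U$ is nilpotent. Choose a number field $K$ of degree at least six over which $\mathbf U$ is defined. If $\mathbf G^\circ$ is not 2-step nilpotent, Proposition 11 applies.

If $\mathbf G^\circ$ is not commutative, choose a non-central element $y$ in the second centre of the Lie algebra of $\mathbf U(K)$, and an element $x$ with $[x,y]\ne0$. Then $x$, $y$ and $[x,y]$ span a Heisenberg algebra over $K$. So $\mathrm H_3(K)$ embeds in $\mathbf U(K)$. By Theorem 2, Membership is undecidable, and therefore so is Orbit Intersection.

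Each reduction takes place in a fixed finitely generated subgroup. ∎

*Proof of Corollary 4.* The decidable cases follow from Theorem 1. The nilpotent part of the preceding proof works over the given field $K$. ∎

## A Omitted proof: fields of degree at most three

We use two further results.

- Shafrir [17]: if the commutator subgroup of a finitely generated 2-step nilpotent group has Hirsch length at most one, then every finitely generated submonoid is a computable finite product of cyclic submonoids.
- Grunewald and Segal [6]: solvability in $\mathbb N$ of one quadratic equation together with finitely many linear equations is decidable.

*Proof of Theorem 3(1).* By trying all first letters and multiplying on the left, we reduce to an equation $w=Sw'$. Here $w,w'$ are possibly empty words over $\mathcal G=\{A_i\}$ and $\mathcal H=\{B_j\}$.

As in [4, 5], we first separate the letters that can occur only boundedly often. Call a letter *recurrent* if it has a positive coefficient in some non-negative solution of
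$$\sum_ix_iv(A_i)=\sum_jy_jv(B_j).\tag{12}$$
Linear programming bounds the number of non-recurrent letters in any solution of $w=Sw'$. Let $\mathcal M,\mathcal M'$ be the monoids, and $\Gamma,\Gamma'$ the groups, generated by the recurrent letters on the two sides. We are left with finitely many equations
$$m_0C_1m_1\cdots C_sm_s=S\,m'_0D_1m'_1\cdots D_tm'_t,\tag{13}$$
with constants $C_i,D_j$ and unknowns $m_i\in\mathcal M$, $m'_j\in\mathcal M'$. The central subgroup $Z=[\Gamma,\Gamma][\Gamma',\Gamma']$ has rank at most two.

**Case 1: $Z$ has rank at most one.** Write $\mathcal M$ and $\mathcal M'$ as products of cyclic monoids. By (2), the logarithm of each side of (13) is an affine function of the exponents plus a quadratic form with values in the span of $\log Z$. So (13) amounts to linear equations and at most one quadratic equation over $\mathbb N$, which is decidable.

**Case 2: $Z$ has rank two.** Then $\log Z$ spans the centre of the Lie algebra over $\mathbb Q$. We show that (13) is solvable in $\mathcal M,\mathcal M'$ as soon as it is solvable in $\Gamma,\Gamma'$.

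Take a non-negative rational solution of (12) that is positive on all recurrent letters. Let $\mathfrak n,\mathfrak n'$ be the spans of $\log[\Gamma,\Gamma]$ and $\log[\Gamma',\Gamma']$. Since $\mathfrak n+\mathfrak n'$ is the whole centre, there is an element
$$X\in\Big(\sum x_i\log A_i+\mathfrak n\Big)\cap\Big(\sum y_j\log B_j+\mathfrak n'\Big).$$
By Lemma 5, some $g=\exp(\nu X)$ has the following properties. It is the value of a word containing every generator of $\mathcal M$, and $gc\in\mathcal M$ for all $c$ in a finite set generating $[\Gamma,\Gamma]$ as a monoid. The same holds for $\mathcal M'$ and $\Gamma'$. (If one side has no recurrent letters, then $g=1$ and the assertions about that side are trivial.)

It follows that $cg^k\in\mathcal M$ for each $c\in[\Gamma,\Gamma]$ and all large $k$. For each $\gamma\in\Gamma$, counting exponents gives $\gamma g^k\in\mathcal M[\Gamma,\Gamma]$ for large $k$. Together these facts give
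$$\gamma g^k\in\mathcal M\quad\text{for each }\gamma\in\Gamma\text{ and all large }k,\tag{14}$$
and likewise for $\Gamma'$ and $\mathcal M'$.

Given a solution of (13) in the groups, replace each $m_i$ by $m_ig^{k(t+1)}$ and each $m'_j$ by $m'_jg^{k(s+1)}$. By (1), the two sides now differ by $z^k$ for a fixed central element $z$. Choose $k$ so that all factors lie in the monoids and $z^k\in Z$. The sides then become equal after multiplication by suitable elements $c\in[\Gamma,\Gamma]$ and $c'\in[\Gamma',\Gamma']$, respectively. By (14), multiplying $m_s$ on the right by $cg^{k'}$ and $m'_t$ by $c'g^{k'}$, for large $k'$, gives a solution in the monoids.

It remains to solve (13) in the groups. Conjugates of $\Gamma$ commute modulo the central subgroup $[\Gamma,\Gamma]$, which each of them contains. So the left side of (13) ranges over a coset of a finitely generated subgroup, and the same holds for the right side. The logarithms of the elements of a subgroup generated by $a_1,\dots,a_k$ are exactly the sums
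$$\sum_in_i\log a_i+\frac12\sum_{i<j}c_{ij}[\log a_i,\log a_j],\qquad n_i,c_{ij}\in\mathbb Z,\quad c_{ij}\equiv n_in_j\pmod2.$$
Multiplication by a constant acts affinely on logarithms. The problem is therefore a linear system over $\mathbb Z$ with parity conditions, which is decidable. ∎

*Proof of Theorem 3(2).* Let $Q_1,Q_2\in\mathbb Z[\xi_1,\dots,\xi_m]$ have degree at most two. Write
$$F(\xi)=2Q_1(\xi)+2\theta Q_2(\xi)=\xi^\top A\xi+\gamma(\xi)+F(0),$$
where $A$ is symmetric with entries in $R_1$. The triples in $\mathbb Z^m\times(R_1)^m\times R_1$ form an isotropic subgroup of $\mathrm H_{m+2}(K)$.

Take $\mathbf x$ in (8) to be the inclusion of $\mathbb Z^m$, with standard basis $\mathbf e_1,\dots,\mathbf e_m$. List the following elements in order:

- $(0,\pm\mathbf y,0)$, for $\mathbf y$ in a $\mathbb Z$-basis of $(R_1)^m$;
- $g(F,\mathbf e_1),\dots,g(F,\mathbf e_m)$;
- $(-\mathbf e_1,0,0),\dots,(-\mathbf e_m,0,0)$.

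Their vectors lie on distinct rays and span a space of dimension $3m$. By (8), the products of their non-negative powers, in this order, are the elements
$$\big(\xi-\xi',\ \mathbf y+2A\xi,\ F(\xi)-F(0)\big),\qquad\xi,\xi'\in\mathbb N^m,\ \mathbf y\in(R_1)^m.$$
The element $\zeta(-F(0))$ is among them exactly when $Q_1=Q_2=0$ has a solution in $\mathbb N^m$. Proposition 10 converts this question into an instance of Membership. ∎
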